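\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title{Lines and Lens Rigidity in Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact domain with analytic boundary in a Riemannian homogeneous space with one end is locally lens rigid. No assumption is made on curvature, convexity, conjugate points or trapped geodesics. We also solve the tensor tomography problem on these spaces for tensors of order at most two. Both results come from a new theorem about lines: after passing to a finite cover, every tangent hyperplane contains the direction of a line. In addition, we show that the X-ray transform over complete geodesics is injective on compactly supported functions on every simply connected solvable Lie group of dimension at least two.
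\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a compact domain in a Riemannian manifold $(M,g)$. A geodesic that enters $\Omega$ either stays there forever, or leaves at some point, in some direction and after some time. This record, together with the metric on $\partial\Omega$, is called the \emph{lens data}. It is unchanged when $g$ is pulled back by a diffeomorphism that fixes the boundary, and the lens rigidity problem asks whether this is the only ambiguity. We study the case where $M$ is homogeneous. The basic examples are the balls in $\bbR^n$, which are rigid by work of Michel and Gromov \cite{Mi,Gr}. On the other hand, rigidity fails arbitrarily close to a product metric on $[0,1]\times N$, because a small bulge can be moved along the cylinder without being detected.

The linearized problem is known as tensor tomography. By a \emph{chord} of $\Omega$ we mean a unit speed geodesic $\sigma:[0,l]\to\Omega$ that meets $\partial\Omega$ exactly at its endpoints. The X-ray transform of a symmetric tensor $f$ is
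\[
If(\sigma)=\int_0^l f(\sigma',\dots,\sigma')\,dt .
\]
Write $d^s$ for the symmetrized covariant derivative. Then $I(d^sv)=0$ whenever $v$ vanishes on $\partial\Omega$, and the question is whether these tensors make up the whole kernel. See \cite{PSU} for a survey.

Most positive results restrict the behavior of all the geodesics in $\Omega$. Burago and Ivanov treat metrics close to a flat or a hyperbolic one \cite{BI1,BI2}. Stefanov, Uhlmann and Vasy assume a foliation by strictly convex hypersurfaces \cite{UV,SUV}. Guillarmou, and Ceki\'c, Guillarmou and Lefeuvre, allow a hyperbolic trapped set but no conjugate points \cite{Gu,CGL}. A homogeneous space need not fit any of these settings. Left invariant metrics on non-abelian nilpotent groups have conjugate points \cite{OS}, and a domain that contains a closed geodesic carries no strictly convex function. Our main result is that local rigidity holds regardless, as soon as the space is connected at infinity.

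\begin{theorem}\label{Thm:Lens}
Let $(M,g)$ be a Riemannian homogeneous space with one end and $\Omega\subset M$ a compact domain with real analytic boundary. There are $k\in\mathbb N$ and $\varepsilon>0$ with the following property. If two metrics $g_1,g_2$ on $\Omega$ satisfy $\|g_i-g\|_{C^k}<\varepsilon$ and have the same lens data, then $g_2=\psi^*g_1$ for a diffeomorphism $\psi$ of $\Omega$ that is the identity on $\partial\Omega$.
\end{theorem}

\begin{remark}
A homogeneous space is diffeomorphic to $\bbR^m\times N$ with $N$ closed, and it has one end exactly when $m\geq2$. So the theorem applies to every homogeneous metric on $\bbR^n$, $n\ge2$, and to every left invariant metric on a noncompact semisimple group. It is false for $m=1$, see Example \ref{Ex:Cylinder}. We do not address metrics that are far from $g$.
\end{remark}

For the linear problem a smooth boundary is enough.

\begin{theorem}\label{Thm:Tensor}
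Let $(M,g)$ be a Riemannian homogeneous space with one end and $\Omega\subset M$ a compact domain with smooth boundary. Let $f$ be a smooth symmetric tensor on $\Omega$ of order at most two, with $If=0$ on all chords. If $f$ is a function, then $f=0$. Otherwise $f=d^sv$ for a smooth $v$ that vanishes on $\partial\Omega$.
\end{theorem}

The analysis behind these theorems is due to Stefanov and Uhlmann \cite{SU1,SU2}, and theirs is the closest earlier work. They prove such statements for an analytic metric under two assumptions: every covector is conormal to an escaping geodesic without conjugate points, and a topological condition holds. What we contribute is that both assumptions are automatic on a homogeneous space with one end. Recall that a \emph{line} is a unit speed geodesic $\bbR\to M$ that minimizes between any two of its points.

\begin{theorem}\label{Thm:Lines}
Let $M=G/G_p$ be a Riemannian homogeneous space with one end, where $G$ is connected and $G_p$ is compact.
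\begin{enumerate}
\item If $G_p$ is connected, then every hyperplane in every tangent space of $M$ contains a vector tangent to a line.
\item In general, every such hyperplane contains a vector tangent to a proper geodesic $\bbR\to M$ without conjugate points.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (1) covers all simply connected spaces and all left invariant metrics. The conclusion is clear when $M$ has a Riemannian submersion onto the Euclidean or the hyperbolic plane. A general left invariant metric on $SL(n,\bbR)$, or on a group of Euclidean motions, comes with no such map. Example \ref{Ex:Motions} shows that (1) can fail when $G_p$ is disconnected.
\end{remark}

Finally we consider the older version of the problem, in which only the integrals over complete geodesics are given. Here a geodesic may pass through the support many times, and its passages cannot be separated. Injectivity was proved by Helgason for symmetric spaces of noncompact type \cite{He}, by Rouvi\`ere for Damek--Ricci spaces \cite{Ro}, by Peyerimhoff and Samiou for certain two-step nilpotent groups with many flats \cite{PS}, and by Flynn for the Heisenberg group \cite{Fl}. For compactly supported functions the next theorem includes all of these spaces.

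\begin{theorem}\label{Thm:Solvable}
Let $G$ be a simply connected solvable Lie group of dimension at least two with a left invariant metric. If a continuous function with compact support integrates to zero over every proper geodesic $\bbR\to G$, then it vanishes.
\end{theorem}

Section 2 collects the facts about Lie groups and analytic metrics that we need. Theorem \ref{Thm:Lines} is proved in Section 3, and in Section 4 we deduce Theorems \ref{Thm:Lens} and \ref{Thm:Tensor}. The last section deals with solvable groups.

\section{Preliminaries}

We begin with the structure of the groups that act transitively on a space with one end, and then state the analytic results that will be quoted. Manifolds and domains are connected, and geodesics have unit speed.

\subsection{Basic structure}

By a \emph{$G$-homogeneous space} we mean a Riemannian manifold on which a connected Lie group $G$ acts transitively, by isometries and with compact isotropy groups. We can always take $G$ to be the identity component of the isometry group. Such a space is complete and real analytic, and the action is proper.

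Let $K\supset G_p$ be a maximal compact subgroup and put $m(G)=\dim G/K$. By the Malcev--Iwasawa theorem, $M$ is diffeomorphic to $\bbR^{m(G)}\times K/G_p$. Thus $M$ has one end if and only if $m(G)\geq2$. We also recall that $m(G)=m(N)+m(G/N)$ for a closed connected normal subgroup $N$, see \cite{Iw}.

\begin{proposition}\label{Prop:Structure}
Let $G$ be a connected Lie group with $m(G)\geq2$. Then some quotient $\bar G$ of $G$ by a closed normal subgroup has a closed cocompact subgroup $H$ such that either
\begin{enumerate}
\item there is a continuous homomorphism $H\to\bbR^2$ whose image spans $\bbR^2$, or
\item $H$ acts simply transitively by isometries on a negatively curved symmetric space $X$, and transitively on the complement of one point in the sphere at infinity $\partial X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that the Lie algebra of $G$ has a noncompact simple quotient. Let $\bar G$ be its adjoint group and $H=AN$ the solvable factor in an Iwasawa decomposition. If $\dim A\geq2$ we are in case (1), and if $\dim A=1$ we are in case (2).

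Otherwise every semisimple quotient of $G$ is compact. Choose $\bar G$ of least dimension among the quotients with $m(\bar G)\geq2$. It is noncompact, so its radical is nontrivial, and it has a nontrivial closed connected abelian normal subgroup. Let $V$ be one of least dimension. The maximal torus of $V$ is normal in $\bar G$, and dividing by it does not change $m$. So this torus is trivial, and $V$ is a vector space on which $B=\bar G/V$ acts irreducibly. By minimality $m(B)\leq1$. If $m(B)=0$, then $V$ is cocompact and $\dim V\geq2$, so $H=V$ satisfies (1).

Suppose that $m(B)=1$, and let $C\subset B$ be a maximal compact subgroup. The connected group $B$ preserves a metric on $B/C\cong\bbR$, so it acts by translations and $C$ is normal. The identity component of $\mathrm{Aut}(C)$ consists of inner automorphisms. Hence the Lie algebra of $B$ is $\mathfrak c\oplus\bbR Z$ with $Z$ central. The preimage of $\exp(\bbR Z)$ in $\bar G$ is a closed cocompact subgroup $V\rtimes\bbR$. By Schur's lemma, the endomorphism of $V$ defined by $Z$ generates a field. So it has the form $\alpha+\beta J$, where $\alpha,\beta\in\bbR$ and either $\beta=0$ or $J^2=-1$. For a suitable inner product, $\exp(tZ)$ then acts as $e^{\alpha t}$ times a rotation.

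If $\alpha\neq0$, then $H=V\rtimes\bbR$ acts by similarities on $V$ and simply transitively on the hyperbolic upper half space over $V$. This is case (2). If $\alpha=0$, then $\exp(t_0Z)$ acts trivially on $V$ for some $t_0>0$, and $H=V\times t_0\bbZ$ satisfies (1).
\end{proof}

\subsection{Some uniqueness results for analytic metrics}

We use the conventions of \cite{SU2} for lens data. The metrics being compared induce the same metric on $\partial\Omega$, and entering and exiting unit vectors are identified with their orthogonal projections to $T\partial\Omega$. To an entering vector we assign the length of its maximal geodesic in $\Omega$ and, if this is finite, the exiting vector.

Call a chord \emph{good} if it has no conjugate points and is transverse to $\partial\Omega$ at both ends. Stefanov and Uhlmann work under the following conditions.
\begin{enumerate}
\item[(R)] For every $x\in\Omega$ and $\xi\in T_x^*\Omega$ there is a maximal geodesic of $\Omega$ through $x$ that is normal to $\xi$, has finite length (possibly zero) and has no conjugate points.
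\item[(T)] Every path in $\Omega$ with endpoints on $\partial\Omega$ is homotopic in $\Omega$, with fixed endpoints, to a concatenation of paths in $\partial\Omega$ and good chords.
\end{enumerate}

\begin{theorem}[\cite{SU1,SU2}]\label{Thm:SU}
Let $\Omega$ be a compact domain with real analytic boundary in a real analytic Riemannian manifold $(M,g)$ of dimension at least two, and assume \textup{(R)} and \textup{(T)}.
\begin{enumerate}
\item If $f\in L^2(\Omega)$ is a symmetric two-tensor with $If=0$ on almost every chord, then $f=d^sv$ with $v\in H_0^1(\Omega)$.
\item There are $k$ and $\varepsilon>0$ such that any two metrics on $\Omega$ that are $\varepsilon$-close to $g$ in $C^k$ and have the same lens data are isometric by a diffeomorphism that fixes $\partial\Omega$ pointwise.
\end{enumerate}
\end{theorem}

Part (1) is from \cite{SU1} and part (2) is from \cite{SU2}. Neither requires convexity or non-trapping, and the geodesics not mentioned in (R) and (T) may have conjugate points.

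In Section 5 we also use two facts about the analytic wave front set $\WF_A$. Combining them to prove uniqueness is an idea of Boman and Quinto \cite{BQ}.

\begin{theorem}\label{Thm:WF}
Let $f$ be a continuous function with compact support on a real analytic Riemannian manifold.
\begin{enumerate}
\item \textup{\cite[Proposition 1]{FSU}} Let $\sigma$ be a geodesic segment without conjugate points whose endpoints are not in $\supp f$. If $f$ integrates to zero over all geodesic segments near $\sigma$, then $\WF_A(f)$ contains no covector conormal to $\sigma$.
\item \textup{\cite[Theorem 8.5.6]{Ho}} If the restriction of a smooth function $\phi$ to $\supp f$ has a maximum at $x$ and $d\phi_x\neq0$, then $d\phi_x\in\WF_A(f)$.
\end{enumerate}
\end{theorem}

\section{Lines}

Two examples show what to expect from Theorem \ref{Thm:Lines}.

\begin{example}
A left invariant metric on the three-dimensional Heisenberg group has a Riemannian submersion onto $\bbR^2$. The horizontal lifts of straight lines are lines. Their directions fill a plane in each tangent space, and this plane meets every hyperplane.
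\end{example}

\begin{example}\label{Ex:Motions}
Let $M=\bbR^2\times(\bbR/\pi\bbZ)$, with coordinates $z=(x,y)$ and $\theta$, and let
\[
g=d\theta^2+(\cos\theta\,dx+\sin\theta\,dy)^2+4(-\sin\theta\,dx+\cos\theta\,dy)^2 .
\]
The orientation preserving motions of the plane act transitively with isotropy $\bbZ_2$. Along a geodesic write $z'=ae+be^\perp$, where $e=(\cos\theta,\sin\theta)$. Then $|z'|^2=1-\theta'^2-3b^2$, and the vector $P=ae+4be^\perp$ is constant.

Any two points can be joined by turning, moving straight and turning again, so their distance is at most $|z_1-z_2|+\pi$. Along a line we therefore have $\int(1-|z'|)\,dt\leq\pi$. Since $\theta'$ and $b$ have bounded derivatives, they tend to zero as $t\to\pm\infty$. Hence $z'\to P$, and $\theta$ tends to the direction of $P$ modulo $\pi$. The two turns needed to join the points at times $\pm t$ then tend to zero, which forces $|z'|\equiv1$. So exactly one line passes through each point, and the hyperplane orthogonal to it contains no line. On the double cover, where $\theta\in\bbR/2\pi\bbZ$, Theorem \ref{Thm:Lines} provides further lines. These must make half a turn.
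\end{example}

Let $M$ be a $G$-homogeneous space, and let $\Lambda\subset SM$ be the set of unit vectors tangent to lines. It is closed and $G$-invariant. The idea of the proof is that a hyperplane containing no line would single out a forward direction on every line.

\begin{definition}
An \emph{orientation of the lines} of $M$ is a continuous $G$-invariant function $\sg:\Lambda\to\{\pm1\}$ such that $\sg(-w)=-\sg(w)$.
\end{definition}

By continuity $\sg(\gamma'(t))$ is constant along a line $\gamma$. We denote it by $\sg(\gamma)$.

\begin{proposition}\label{Prop:Orient}
Let $M$ be a $G$-homogeneous space.
\begin{enumerate}
\item If $G_p$ is connected and some hyperplane in $T_pM$ is disjoint from $\Lambda$, then the lines of $M$ can be oriented.
\item If the lines of $M$ can be oriented and $N\subset G$ is a closed normal subgroup, then the lines of the $G/N$-homogeneous space $N\backslash M$ can be oriented.
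\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let the hyperplane be $\ker\xi$. The sign of $\xi$ is a continuous odd function on $\Lambda_p=\Lambda\cap T_pM$. It is $G_p$-invariant because $G_p$ is connected. So it extends to an orientation on $\Lambda=G\times_{G_p}\Lambda_p$.

For (2), note that $NG_p$ is closed. The manifold $N\backslash M=G/NG_p$ has a $G/N$-invariant metric for which the projection is a Riemannian submersion, and its isotropy groups are compact. The projection does not increase distances, so a horizontal lift of a line is a line. Two lifts of the same line differ by an element of $N$ and thus have the same sign. This sign is invariant and odd, and it is continuous because the projection has local sections.
\end{proof}

The next lemma is our main tool. It says that lines which run in the same direction on a large scale have the same sign. The argument is a form of the classical construction of minimal heteroclinic geodesics, which goes back to Morse \cite{Mo}.

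\begin{lemma}\label{Lem:Parallel}
Let $\sg$ be an orientation of the lines of $M$. If two lines satisfy
\[
d(\gamma_1(-t),\gamma_2(t))\geq2t-C
\]
for some $C$ and all $t\geq0$, then $\sg(\gamma_1)=\sg(\gamma_2)$.
\end{lemma}

\begin{proof}
By the triangle inequality, $F(s,t)=d(\gamma_1(-s),\gamma_2(t))-s-t$ is nonincreasing in each variable. So it is bounded below by $-C$, and $\delta_j=F(j,j)-\inf F$ tends to zero.

Let $c_j:\bbR\to M$ be the unit speed curve that follows $\gamma_1$ up to $\gamma_1(-j)$, then a minimizing geodesic to $\gamma_2(j)$, and then $\gamma_2$. The middle piece has length at least $2j-C$. For $s,t\geq j$ the length of $c_j$ between $\gamma_1(-s)$ and $\gamma_2(t)$ is
\[
s+t+F(j,j)\leq d(\gamma_1(-s),\gamma_2(t))+\delta_j .
\]
The excess of length over distance does not increase when we pass to a subarc. Therefore
\begin{equation}\label{Eq:Almost}
|t-t'|-\delta_j\leq d(c_j(t),c_j(t'))\leq|t-t'|\qquad\text{for all }t,t'.
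\end{equation}

The sets $\Lambda^\pm=\sg^{-1}(\pm1)$ are closed, disjoint and invariant, and $G$ acts on $SM$ by isometries with compact quotient. So they have disjoint invariant open neighborhoods $U^\pm$. We claim that, for large $j$ and every $t$, the two one-sided velocities of $c_j$ at $t$ lie either both in $U^+$ or both in $U^-$.

Suppose that this fails at times $t_j$ for infinitely many $j$, and choose $a_j\in G$ with $a_jc_j(t_j)=p$. By \eqref{Eq:Almost}, a subsequence of the curves $a_jc_j(t_j+\cdot)$ converges locally uniformly to a line $c$. Each one-sided velocity at $t_j$ belongs to one of the three geodesic pieces of $c_j$. For large $j$ that piece contains $[t_j-1,t_j]$ or $[t_j,t_j+1]$. A uniformly convergent sequence of unit speed geodesics converges in $C^1$. So, after applying $a_j$, both one-sided velocities converge to $c'(0)\in\Lambda$. This contradiction proves the claim.

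For large $j$ the times of type $U^+$ and the times of type $U^-$ thus form two disjoint open sets that cover $\bbR$. One of them is empty. Since $c_j$ begins with $\gamma_1$ and ends with $\gamma_2$, the lemma follows.
\end{proof}

We now rule out an orientation in each case of Proposition \ref{Prop:Structure}. In the first case we use functions that are not invariant but have invariant differential. The existence of lines calibrated by an extremal function of this kind is familiar from Aubry--Mather theory, compare \cite{Ba}. We include the short proof.

\begin{proposition}\label{Prop:Flat}
Let $M$ be a $G$-homogeneous space and $H\subset G$ a closed cocompact subgroup. If there is a continuous homomorphism $\chi:H\to\bbR^2$ whose image spans $\bbR^2$, then the lines of $M$ cannot be oriented.
\end{proposition}

\begin{proof}
For $\theta\in\bbR^2$ let $\mathcal U_\theta$ be the set of Lipschitz functions $u$ on $M$ with
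\[
u(hx)=u(x)+\langle\theta,\chi(h)\rangle\qquad\text{for all }h\in H,\ x\in M.
\]
As $H$ acts properly and cocompactly, there is $\phi\in C_c^\infty(M)$ with $\int_H\phi(h^{-1}x)\,dh=1$ for all $x$, where $dh$ is a left Haar measure. The smooth function $\int_H\langle\theta,\chi(h)\rangle\phi(h^{-1}x)\,dh$ transforms as required. Its differential is $H$-invariant and hence bounded, so it lies in $\mathcal U_\theta$. Two elements of $\mathcal U_\theta$ differ by an $H$-invariant function, which is bounded.

Let $L(\theta)$ be the least Lipschitz constant of an element of $\mathcal U_\theta$. It is attained, by the Arzel\`a--Ascoli theorem. The function $L$ is a seminorm, and it is a norm because $\chi(H)$ spans. So $\Sigma=\{L=1\}$ is connected and $\Sigma=-\Sigma$.

Let $\theta\in\Sigma$ and let $u\in\mathcal U_\theta$ be $1$-Lipschitz. We claim that $u$ \emph{calibrates} a line $\gamma$, meaning that $u(\gamma(t))=u(\gamma(0))+t$. Suppose that for some $T>0$ we have $u(y)-u(x)<T$ whenever $d(x,y)=T$. By cocompactness $u(y)-u(x)\leq\kappa T$ for these pairs, with $0<\kappa<1$. Subdividing a minimizing geodesic gives $u(y)-u(x)\leq\kappa\,d(x,y)+T$ for all $x,y$. Then
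\[
\tilde u(y)=\inf_x\big(u(x)+\kappa\,d(x,y)\big)
\]
is a finite $\kappa$-Lipschitz element of $\mathcal U_\theta$, contrary to $L(\theta)=1$. So there are arbitrarily long minimizing segments along which $u$ increases at unit rate. We move their midpoints into a fixed compact set using $H$ and take a limit to obtain $\gamma$.

Now suppose that $\sg$ is an orientation. If $1$-Lipschitz functions $u_1,u_2\in\mathcal U_\theta$ calibrate $\gamma_1,\gamma_2$, then, since $u_1-u_2$ is bounded,
\[
d(\gamma_1(-t),\gamma_2(t))\geq u_1(\gamma_2(t))-u_1(\gamma_1(-t))\geq2t-C.
\]
By Lemma \ref{Lem:Parallel} the sign of a calibrated line depends only on $\theta$. Call it $s(\theta)$. Replacing $u$ by $-u$ and reversing the line shows that $s(-\theta)=-s(\theta)$.

Finally, let $\theta_j\to\theta$ in $\Sigma$. Choose $1$-Lipschitz $u_j\in\mathcal U_{\theta_j}$ with $u_j(p)=0$, and calibrated lines $\gamma_j$ with $\gamma_j(0)$ in a fixed compact set. Every subsequence of $(u_j,\gamma_j)$ has a further subsequence that converges to a $1$-Lipschitz $u\in\mathcal U_\theta$ and a line calibrated by $u$. Hence $s(\theta_j)\to s(\theta)$. So $s:\Sigma\to\{\pm1\}$ is continuous and odd, which is impossible on the connected set $\Sigma$.
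\end{proof}

\begin{proposition}\label{Prop:Hyperbolic}
Let $M$ be a $G$-homogeneous space and $H\subset G$ a closed cocompact subgroup as in case \textup{(2)} of Proposition \ref{Prop:Structure}. Then the lines of $M$ cannot be oriented.
\end{proposition}

\begin{proof}
The group $H$ acts properly and cocompactly on both $X$ and $M$. Fix $x_0\in X$. By the \v Svarc--Milnor lemma, $hx_0\mapsto hp$ is an $H$-equivariant quasi-isometry $X\to M$. So $M$ is Gromov hyperbolic, its boundary is equivariantly identified with $\partial X$, and any two distinct boundary points are joined by a line \cite[Chapter III.H]{BH}.

Choose a line $\gamma_1$ whose two endpoints lie in the same $H$-orbit, and $h\in H$ with $h\gamma_1(-\infty)=\gamma_1(\infty)$. The line $\gamma_2(t)=h\gamma_1(-t)$ has the same forward endpoint as $\gamma_1$. Hence $d(\gamma_1(t),\gamma_2(t))\leq C$ for $t\geq0$, and $d(\gamma_1(-t),\gamma_2(t))\geq2t-C$. For an orientation, Lemma \ref{Lem:Parallel} would give $\sg(\gamma_1)=\sg(\gamma_2)=-\sg(\gamma_1)$.
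\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lines}]
Since $M$ has one end, $m(G)\geq2$. Let $\bar G=G/N$ be the quotient given by Proposition \ref{Prop:Structure}. If (1) fails, then by Proposition \ref{Prop:Orient} the lines of the $\bar G$-homogeneous space $N\backslash M$ can be oriented. This contradicts Proposition \ref{Prop:Flat} or Proposition \ref{Prop:Hyperbolic}.

For (2), let $G_p^0$ be the identity component of $G_p$. Then $G/G_p^0\to M$ is a finite Riemannian covering, and $G/G_p^0$ has one end because $m(G)\geq2$. Its lines project to proper geodesics without conjugate points, so (2) follows from (1).
\end{proof}

\section{Lens data}

We first recall the standard example which shows that some assumption on the ends is needed.

\begin{example}\label{Ex:Cylinder}
Let $N$ be a compact homogeneous space of positive dimension and $\Omega=[0,1]\times N\subset\bbR\times N$. Any function $f(r)$ with $\int_0^1f\,dr=0$ has $If=0$. For the nonlinear problem, let $\rho\geq1$ be nonconstant with $\rho-1$ supported in $(\frac14,\frac12)$, and consider $dr^2+\rho(r)^2g_N$. A geodesic that enters with $N$-momentum of norm $c<1$ has length $\int(1-c^2\rho^{-2})^{-1/2}dr$. It travels the distance $\int c\rho^{-2}(1-c^2\rho^{-2})^{-1/2}dr$ along a geodesic of $N$. So $\rho(r)$ and $\rho(r-\frac14)$ give the same lens data. An isometry fixing the boundary would preserve $r$ and the volumes of its level sets, so none exists. Both metrics can be taken arbitrarily close to the product metric.
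\end{example}

With one end, the two conditions from Section 2 hold for every domain.

\begin{proposition}\label{Prop:RT}
Let $M$ be a $G$-homogeneous space with one end. Every compact domain $\Omega\subset M$ with smooth boundary satisfies \textup{(R)} and \textup{(T)}.
\end{proposition}

\begin{proof}
A proper geodesic spends only a bounded set of times in $\Omega$, so (R) follows from Theorem \ref{Thm:Lines}(2).

For (T), let $\Pi$ be the set of paths in $\Omega$, with endpoints on $\partial\Omega$, that are homotopic to a concatenation of boundary paths and good chords. It is closed under reversal and concatenation. It contains the paths with endpoints on $\partial\Omega$ that stay in a fixed collar of the boundary. Also, if two paths with endpoints on $\partial\Omega$ are sufficiently close in the uniform sense, then they are homotopic up to short boundary paths. In that case one lies in $\Pi$ if and only if the other does.

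We first show that $\Pi$ contains every geodesic segment $\sigma:[0,l]\to\Omega$ that has endpoints on $\partial\Omega$ and no conjugate points. Only finitely many of its excursions into the interior leave the collar, so we may assume that $\sigma$ is a chord. As there are no conjugate points, the geodesic segments near $\sigma$ are smoothly parametrized by their endpoints, and they have no conjugate points either. By the transversality theorem almost all of them are transverse to $\partial\Omega$. So there is such a transverse segment $\tau$, arbitrarily close to $\sigma$, with both endpoints outside $\Omega$. Given $\eta>0$, we can choose $\tau$ so that $\tau([\eta,l-\eta])$ lies in the interior of $\Omega$. The maximal subsegment of $\tau$ in $\Omega$ that contains this arc is a good chord. It is uniformly close to $\sigma$ when $\eta$ is small, so $\sigma\in\Pi$.

Now let $c:[0,1]\to\Omega$ be any path with endpoints on $\partial\Omega$, and write $c(s)=a_sp$ for a continuous path $a_s$ in $G$. Fix a proper geodesic $\gamma$ without conjugate points with $\gamma(0)=p$. Let $t_s\geq0$ be the first time at which $a_s\gamma$ lies on $\partial\Omega$. These times are bounded since $\gamma$ is proper. Let $c_s$ be the path $c|_{[0,s]}$ followed by $a_s\gamma|_{[0,t_s]}$. Then $c_0$ is constant and $c_1=c$.

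Suppose that $s_j\to s$, and pass to a subsequence with $t_{s_j}\to t$. Then $a_s\gamma([0,t])\subset\Omega$ and $a_s\gamma(t)\in\partial\Omega$, so $t\geq t_s$. Up to reparametrization, $c_{s_j}$ converges uniformly to $c_s$ followed by $a_s\gamma|_{[t_s,t]}$. The last segment belongs to $\Pi$ by the previous paragraph. So for large $j$ we have $c_{s_j}\in\Pi$ if and only if $c_s\in\Pi$. It follows that $\{s\mid c_s\in\Pi\}$ is open and closed. It contains $0$, and hence $c\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lens}]
The metric $g$ is real analytic, so Proposition \ref{Prop:RT} allows us to apply Theorem \ref{Thm:SU}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Tensor}]
First let $f$ have order two, and extend it by zero outside the interior of $\Omega$. If the endpoints of a geodesic segment are not in $\Omega$, then the integral of $f$ over it is a countable sum of integrals over chords of $\Omega$, and so it vanishes. Choose a compact domain $\Omega'$ with real analytic boundary that contains $\Omega$ in its interior. For instance, take a component of a regular sublevel set of an analytic exhaustion function. Proposition \ref{Prop:RT} and Theorem \ref{Thm:SU}(1) give $f=d^sv$ with $v\in H_0^1(\Omega')$. We extend $v$ by zero to $M$.

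We claim that $v$ vanishes outside $\Omega$. There it is dual to a Killing field and is therefore smooth. Let $x\notin\Omega$, and choose $w_0\in S_xM$ and $T>0$ with $\exp(Tw_0)\notin\Omega'$. The function $w\mapsto v(w)$ on $SM$ is of class $H^1$, and its derivative along the geodesic flow is $f(w,w)$. So for almost every $w$ near $w_0$, with geodesic $\sigma_w$,
\[
-v(w)=v(\sigma_w'(T))-v(w)=\int_0^Tf(\sigma_w',\sigma_w')\,dt=0.
\]
By continuity $v_x$ vanishes on an open set of unit vectors, which proves the claim. Thus $v\in H_0^1(\Omega)$. It solves the elliptic Dirichlet problem $\operatorname{div}d^sv=\operatorname{div}f$ on $\Omega$, so it is smooth up to the boundary.

If $f$ is a function or a one-form, consider $\Omega\times S^1$ in the homogeneous space $M\times S^1$, which also has one end. Its chords project to reparametrized chords of $\Omega$, and the angular velocity $\theta'$ is constant along them. So the two-tensor $F=f\,d\theta^2$, respectively the symmetric product $F=f\cdot d\theta$, has $IF=0$. By the first part $F=d^sV$, where $V$ vanishes on the boundary. After averaging over $S^1$ we can write $V=w+u\,d\theta$ with $w$ and $u$ defined on $\Omega$. Then $F=d^sw+du\cdot d\theta$. Comparing components gives $f=0$ in the first case and $f=du$ in the second.
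\end{proof}

\section{Solvable groups}

We now turn to complete geodesics. Say that a space is \emph{injective} if zero is the only continuous function with compact support that integrates to zero over all proper geodesics. We first show that this property lifts from quotients.

\begin{proposition}\label{Prop:Lift}
Let $G$ be a connected Lie group with a left invariant metric and $V\cong\bbR^k$ a closed normal subgroup. If $G/V$ is injective for the quotient metric, then $G$ is injective.
\end{proposition}

\begin{proof}
Suppose that $f\in C_c(G)$ is not zero and integrates to zero over all proper geodesics. For a polynomial $P$ on $V$ set
\[
f_P(a)=\int_VP(y)f(ya)\,dy .
\]
By the Weierstrass theorem some $f_P$ is not identically zero. Choose such a $P$ of least degree. For $z\in V$ the polynomial $P(y-z)-P(y)$ has lower degree or is zero, so $f_P(za)=f_P(a)$. Thus $f_P$ descends to a nonzero function in $C_c(G/V)$.

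Let $\gamma$ be a horizontal lift of a proper geodesic of $G/V$. Each $y\gamma$ is a proper geodesic of $G$, and $(y,t)\mapsto f(y\gamma(t))$ has compact support. By Fubini's theorem $\int f_P(\gamma(t))\,dt=0$. So $G/V$ is not injective.
\end{proof}

Since $\bbR$ is not injective, groups with an abelian ideal of codimension one need a separate argument.

\begin{proposition}\label{Prop:Extension}
If $G=V\rtimes\bbR$ with $V=\bbR^k$ and $k\geq1$, then every left invariant metric on $G$ is injective.
\end{proposition}

\begin{proof}
Let $\nu$ be a unit vector in the Lie algebra orthogonal to $V$, and use the coordinates $(x,r)\mapsto x\exp(r\nu)$. As for any one-dimensional extension \cite[Proposition 2.3]{PW}, the metric has the form $dr^2+g_r$. Here each $g_r$ is translation invariant on $V$. The Hessian of $r$ is left invariant, so there is $C>0$ with $|r''|\leq C$ along all geodesics. The covector $P=g_r(x',\cdot)\in V^*$ is constant along a geodesic, and
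\begin{equation}\label{Eq:Monotone}
\frac{d}{dt}P(x)=|P|^2_{g_r}=1-r'^2\geq0 .
\end{equation}
If $P=0$, the geodesic is a line on which $x$ is constant. If $P\neq0$, the derivative in \eqref{Eq:Monotone} has a positive lower bound on each compact set, so the geodesic spends finite time there. Hence every geodesic is proper.

Suppose that $f\in C_c(G)$ is not zero and integrates to zero over all geodesics. Fix a Euclidean norm on $V$ and $R$ with $\supp f\subset\{|x|<R,\ |r|<R\}$. Let $(x_0,r_0)$ be a point of $\supp f$ where the coordinate $x^1$ is largest. Put $\gamma(t)=(x_0,t)$ and $T=R+1$.

We claim that a geodesic with initial vector close to $\gamma'(0)$ does not meet $\supp f$ for $|t|\geq T$. By symmetry we consider only $t\geq T$. We may assume that $r(T)>R$, $r'(T)>\frac34$, $|x(T)|<R$, and that $|P|$ is as small as we like. As long as $r'\geq\frac12$ we have $r>R$. If $r'$ first reaches $\frac12$ at a time $t_1>T$, then $\frac12\leq r'\leq\frac34$ on $[t_1-\frac1{4C},t_1]\subset[T,t_1]$. By \eqref{Eq:Monotone}, for all $t\geq t_1$,
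\[
|P|\,|x(t)-x(T)|\geq P\big(x(t)-x(T)\big)\geq\frac7{64C}.
\]
For small $|P|$ this gives $|x(t)|>R$, which proves the claim.

Consequently $f$ integrates to zero over all geodesic segments near $\gamma|_{[-T,T]}$. This segment is part of a line, so it has no conjugate points. The covector $dx^1$ at $(x_0,r_0)$ is conormal to it, and so it is not in $\WF_A(f)$ by Theorem \ref{Thm:WF}(1). This contradicts Theorem \ref{Thm:WF}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Solvable}]
We use induction on $\dim G$. If the Lie algebra has an abelian ideal of codimension one, as it does when $G$ is abelian or two-dimensional, we apply Proposition \ref{Prop:Extension}. Otherwise the last nontrivial term $V$ of the derived series of $G$ is a closed normal vector subgroup of codimension at least two. The quotient $G/V$ is simply connected and solvable, so it is injective by induction. By Proposition \ref{Prop:Lift}, so is $G$.
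\end{proof}

\begin{thebibliography}{CGL24}

\bibitem[Ban90]{Ba} V. Bangert, \emph{Minimal geodesics}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 263--286.

\bibitem[BQ87]{BQ} J. Boman and E. T. Quinto, \emph{Support theorems for real-analytic Radon transforms}, Duke Math. J. \textbf{55} (1987), 943--948.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BI10]{BI1} D. Burago and S. Ivanov, \emph{Boundary rigidity and filling volume minimality of metrics close to a flat one}, Ann. of Math. \textbf{171} (2010), 1183--1211.

\bibitem[BI13]{BI2} D. Burago and S. Ivanov, \emph{Area minimizers and boundary rigidity of almost hyperbolic metrics}, Duke Math. J. \textbf{162} (2013), 1205--1248.

\bibitem[CGL24]{CGL} M. Ceki\'c, C. Guillarmou and T. Lefeuvre, \emph{Local lens rigidity for manifolds of Anosov type}, Anal. PDE \textbf{17} (2024).

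\bibitem[Fly21]{Fl} S. Flynn, \emph{Injectivity of the Heisenberg X-ray transform}, J. Funct. Anal. \textbf{280} (2021), 108886.

\bibitem[FSU08]{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. \textbf{18} (2008), 89--108.

\bibitem[Gro83]{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Gui17]{Gu} C. Guillarmou, \emph{Lens rigidity for manifolds with hyperbolic trapped sets}, J. Amer. Math. Soc. \textbf{30} (2017), 561--599.

\bibitem[Hel11]{He} S. Helgason, \emph{Integral geometry and Radon transforms}, Springer, 2011.

\bibitem[Hor90]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, second edition, Springer, 1990.

\bibitem[Iwa49]{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. \textbf{50} (1949), 507--558.

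\bibitem[Mic81]{Mi} R. Michel, \emph{Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques}, Invent. Math. \textbf{65} (1981), 71--83.

\bibitem[Mor24]{Mo} H. M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. \textbf{26} (1924), 25--60.

\bibitem[OSu74]{OS} J. J. O'Sullivan, \emph{Manifolds without conjugate points}, Math. Ann. \textbf{210} (1974), 295--311.

\bibitem[PSU14]{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Tensor tomography: progress and challenges}, Chinese Ann. Math. Ser. B \textbf{35} (2014), 399--428.

\bibitem[PW20]{PW} P. Petersen and W. Wylie, \emph{Rigidity of homogeneous gradient soliton metrics and related equations}, arXiv preprint, 2020.

\bibitem[PS16]{PS} N. Peyerimhoff and E. Samiou, \emph{The X-ray transform on $2$-step nilpotent Lie groups of higher rank}, arXiv:1601.04614.

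\bibitem[Rou10]{Ro} F. Rouvi\`ere, \emph{X-ray transform on Damek--Ricci spaces}, Inverse Probl. Imaging \textbf{4} (2010), 713--720.

\bibitem[SU08]{SU1} P. Stefanov and G. Uhlmann, \emph{Integral geometry of tensor fields on a class of non-simple Riemannian manifolds}, Amer. J. Math. \textbf{130} (2008), 239--268.

\bibitem[SU09]{SU2} P. Stefanov and G. Uhlmann, \emph{Local lens rigidity with incomplete data for a class of non-simple Riemannian manifolds}, J. Differential Geom. \textbf{82} (2009), 383--409.

\bibitem[SUV21]{SUV} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. \textbf{194} (2021), 1--95.

\bibitem[UV16]{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. \textbf{205} (2016), 83--120.

\end{thebibliography}

\end{document}
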